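\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\geod}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\teich}{\mathcal{T}}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Non-convex Teichm\"uller balls of every radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no computer assistance, of the theorem of Fortier Bourque and Rafi that every Teichm\"uller space of complex dimension at least $2$ contains non-convex balls. The proof produces such balls of any prescribed radius.
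\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{\g,\p}$ be an oriented surface of genus $\g$ with $\p$ punctures, and let $d$ be the Teichm\"uller metric on its Teichm\"uller space $\teich(S)$. Two points of $\teich(S)$ are joined by exactly one geodesic segment, and a set is \emph{convex} if it contains the segment between any two of its points. Fortier Bourque and Rafi \cite{FBR} showed that some balls fail to be convex as soon as $\dim_\CC\teich(S)=3\g-3+\p$ exceeds $1$. We give an elementary proof of their theorem, in the following stronger form.

\begin{thm}\label{thm:main}
If $3\g-3+\p>1$, then $\teich(S)$ contains non-convex balls of every radius $r>0$. More precisely, there are a point $Z$ and a geodesic $t\mapsto X_t$ such that
\[
d(Z,X_0)=r \quad\text{and}\quad d(Z,X_t)<r \quad\text{for all sufficiently small } t\neq0.
\]
\end{thm}

The second assertion gives the first for both open and closed balls. Indeed, fix a small $t>0$ and prolong the segment from $X_0$ to $Z$ by a length $\eps$, to a point $Z'$. If $\eps$ is small, then $d(Z',X_{\pm t})<r<d(Z',X_0)$.

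\subsection*{Motivation}

Convexity of balls was once regarded as a route to the Nielsen realization problem \cite{Kravetz}. It would follow from non-positive curvature in the sense of Busemann, which Masur disproved \cite{Masur}. Lenzhen and Rafi later showed that balls are uniformly quasi-convex \cite{LR}, and the question of convexity itself was settled in \cite{FBR}.

The proof in \cite{FBR} passes from balls to sublevel sets of extremal length. In dimension at least $4$, it then uses a convergence theorem for extremal length on degenerating surfaces. The five remaining cases rest on Schwarz--Christoffel integrals evaluated in interval arithmetic. We use none of these steps. Instead we bound the distance to the center of the ball directly, in one example which serves for all $S$.

\subsection*{Sketch of proof}

By taking branched covers and doubles, it is enough to work with disks having five marked boundary points. Such a disk is conformally a rectangle of width $2$ and some height $h$, marked at its corners and at a point $s$ of its bottom side. We prove two estimates in the coordinates $(h,s)$.

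The first says that while a rectangle is being stretched by a fixed factor $K>1$, its fifth marked point can be slid by $\delta$ at a cost of only $o(\delta^2)$ in dilatation. The underlying reason is that a point has zero capacity. The second concerns the geodesic $X_t$ generated by a symmetric $L$-shape with long legs. Along it, $s$ changes by $O(t)$ while $h$ drops by at least a multiple of $t^2$.

Now let $Z$ be obtained from $X_0$ by lowering its height. As $t$ leaves $0$ in either direction, the drop in $h$ brings $X_t$ closer to $Z$ by a multiple of $t^2$, and the change in $s$ costs only $o(t^2)$.

\subsection*{Related results}

The geodesic through a symmetric $L$-shape comes from \cite[Section 6]{FBR}, where an $L$-shape with short legs is studied numerically. The Teichm\"uller space of the pentagon is investigated in \cite{Toy}. The embedding of $\teich(S_{0,5})$ into all larger Teichm\"uller spaces is taken from Gekhtman and Markovic \cite[Lemma 7.1]{GM}, who applied it to the Carath\'eodory metric.

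Our first estimate reflects the poor regularity of the Teichm\"uller metric at quadratic differentials that are not generic. This phenomenon was discovered by Royden \cite{Royden}, and its effect on the distance function was analyzed by Rees \cite{Rees}. Markovic \cite{Markovic} also exploited a lack of smoothness, for $L$-shapes degenerating to a rectangle. We obtain the estimate from the classical logarithmic cut-off trick. Finally, Sagman \cite{Sagman} used second variations of energy to show that extremal length can have negative second derivative along a geodesic.

\subsection*{Organization}

Section \ref{sec:prelim} fixes notation and recalls the classical facts we need. The first estimate is proved in Section \ref{sec:slide}. Section \ref{sec:example} contains the second estimate and the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Teichm\"uller distance}

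The dilatation $\Dil(M)$ of a $2\times2$ matrix with positive determinant is the ratio of its larger singular value to its smaller one. Writing $|M|$ for the Euclidean norm of the entries, we have
\begin{equation}\label{eq:dil}
\Dil(M)+\frac1{\Dil(M)}=\frac{|M|^2}{\det M}.
\end{equation}
The dilatation of a quasiconformal map is the essential supremum of the dilatation of its derivative. The distance $d(X,Y)$ is the infimum of $\frac12\log\Dil(f)$ over quasiconformal maps $f:X\to Y$ compatible with the markings.

We will use the following theorem of Ahlfors and Bers \cite{AB}. Let $\mu$ be a measurable function on $\CC$ with $|\mu|\le1$. For $|\lambda|<1$, there is a unique quasiconformal homeomorphism of $\CC$ that fixes $\pm1$ and has Beltrami coefficient $\lambda\mu$, and its value at any given point is a holomorphic function of $\lambda$.

\subsection*{Teichm\"uller lines}

A \emph{half-translation structure} on $S$ presents it as a union of Euclidean polygons glued by maps $z\mapsto\pm z+c$, with cone angle $\pi$ allowed only at the punctures. Applying the matrices
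\[
\geod_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad t\in\RR,
\]
to the polygons produces a path in $\teich(S)$, called a \emph{Teichm\"uller line}. By Teichm\"uller's theorem, these lines are geodesics of unit speed, and two distinct points lie on a unique one (see \cite{Hubbard}).

\subsection*{Pentagons}

A \emph{pentagon} is a closed Jordan domain with five marked boundary points, labelled counterclockwise. Its \emph{ends} are the boundary arc from the second marked point to the third and the arc from the fourth to the fifth. Maps between pentagons are required to be orientation-preserving homeomorphisms that respect the labels. Any two such maps are isotopic relative to the marked points. Hence doubling a pentagon across its boundary gives a well-defined point of $\teich(S_{0,5})$, which we denote by the same symbol. A quasiconformal map of pentagons doubles to a map with the same dilatation.

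For $h>0$ and $-1<s<1$, let $R(h,s)$ be the rectangle $[-1,1]\times[0,h]$ with marked points
\[
s,\quad 1,\quad 1+ih,\quad -1+ih,\quad -1 .
\]
Its ends are its vertical sides. By the Riemann mapping theorem, each pentagon is conformally equivalent to a unique $R(h,s)$. We call $h$ its \emph{height}. Gr\"otzsch's inequality states that a $K$--quasiconformal map changes the height by a factor at most $K$. The double of $R(h,s)$ is a half-translation surface, so varying $h$ traces a Teichm\"uller line, and
\begin{equation}\label{eq:stretch}
d\big(R(h,s),R(h',s)\big)=\tfrac12\,\big|\log(h'/h)\big|.
\end{equation}

Suppose that $v$ is a continuous function on a pentagon of height $h$, locally Lipschitz in the interior, which is constant on each end, the two values differing by $\Delta$. Then
\begin{equation}\label{eq:dirichlet}
\iint|\nabla v|^2\ \ge\ \frac{\Delta^2h}{2}.
\end{equation}
Indeed, the integral is conformally invariant, and in $R(h,s)$ the Cauchy--Schwarz inequality gives $\int v_x^2\,dx\ge\Delta^2/2$ along each horizontal segment.

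\section{Sliding a marked point}\label{sec:slide}

\begin{lem}\label{lem:slide}
Fix $h>0$ and $K>1$. Then, as $\delta\to0$,
\[
d\big(R(h,0),R(Kh,\delta)\big)\le\tfrac12\log K+o(\delta^2).
\]
\end{lem}

\begin{proof}
Let $R=[-1,1]\times[0,h]$ and $M=\left(\begin{smallmatrix}1&0\\0&K\end{smallmatrix}\right)$. We will precompose $M$ with a diffeomorphism of $R$ that sends $0$ to $\delta$.

We first record how the dilatation of $M$ responds to a perturbation. Let $E=(E_{ij})$ be a small matrix and put $\kappa=K(1+E_{22})/(1+E_{11})$. For the matrix $M(I+E)$, the right-hand side of \eqref{eq:dil} equals $\kappa+1/\kappa+O(|E|^2)$. Since $x+1/x$ has non-zero derivative at $x=K>1$, it follows that $\Dil(M(I+E))=\kappa+O(|E|^2)$. So there is a constant $C=C(K)>0$ such that
\begin{equation}\label{eq:taylor}
\log\Dil\big(M(I+E)\big)\le\log K+E_{22}-E_{11}+C|E|^2
\end{equation}
for all sufficiently small $E$.

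Next we choose a vector field that moves the origin, contributes nothing to the linear term of \eqref{eq:taylor}, and contributes little on average to the quadratic term. Fix a smooth function $\beta$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $N\geq1$ with $e^{-N}<h$, set
\[
\psi(x,y)=y\,\beta\Big(\frac{\log\rho}{N}\Big),\quad\text{where }\rho=\sqrt{x^2+y^2},
\]
and let $V=(\psi_y,\psi_x)$. This smooth vector field equals $(1,0)$ near the origin, is tangent to the bottom of $R$, and vanishes on the other three sides. Both diagonal entries of $DV$ are equal to $\psi_{xy}$. Moreover, $DV$ vanishes unless $e^{-2N}\le\rho\le e^{-N}$, and $|DV|\le c/(N\rho)$ with $c$ depending only on $\beta$. Therefore the mean value $m$ of the function $Q=C|DV|^2$ on $R$ satisfies
\begin{equation}\label{eq:mean}
m\le\frac{C}{2h}\int_{e^{-2N}}^{e^{-N}}\frac{c^2}{N^2\rho^2}\,\pi\rho\,d\rho=\frac{\pi Cc^2}{2hN}.
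\end{equation}

Dilatation is a supremum rather than an average, so we use a second vector field to spread $Q$ evenly over $R$. Note that $Q$ is even in $x$, because $\psi$ is. Let $q(y)=\int_0^1Q(x,y)\,dx$ be its mean at height $y$, and define $W=(w_1,w_2)$ by
\[
w_1(x,y)=\int_0^x\big(Q(\xi,y)-q(y)\big)\,d\xi,
\qquad
w_2(x,y)=\int_0^y\big(m-q(\eta)\big)\,d\eta .
\]
Then $w_1=0$ for $x\in\{-1,0,1\}$ and $w_2=0$ for $y\in\{0,h\}$, while
\[
\partial_yw_2-\partial_xw_1=m-Q.
\]

Keeping $N$ fixed, consider $g_\delta=\mathrm{id}+\delta V+\delta^2W$. For small $\delta$ this map is $C^1$--close to the identity on the convex set $R$, so it is an orientation-preserving embedding. It fixes the corners and sends each side into the line containing it. Thus it preserves each side and is a diffeomorphism of $R$. Also $g_\delta(0)=\delta$, so $M\circ g_\delta$ is a map of pentagons from $R(h,0)$ to $R(Kh,\delta)$. Inequality \eqref{eq:taylor} with $E=\delta\,DV+\delta^2DW$ gives
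\begin{align*}
\log\Dil(M\,Dg_\delta)&\le\log K+\delta^2(m-Q)+\delta^2Q+O(|\delta|^3)\\
&=\log K+m\delta^2+O(|\delta|^3)
\end{align*}
uniformly on $R$. Hence
\[
\limsup_{\delta\to0}\ \frac{d\big(R(h,0),R(Kh,\delta)\big)-\frac12\log K}{\delta^2}\le\frac m2 .
\]
The left-hand side does not involve $N$, and $m\to0$ as $N\to\infty$ by \eqref{eq:mean}.
\end{proof}

\section{The example}\label{sec:example}

\subsection{The sphere with five punctures}\label{sec:five}

Fix $a>7$ and let
\[
L=\big([0,a+1]\times[0,1]\big)\cup\big([0,1]\times[0,a+1]\big).
\]
We make $L$ a pentagon by marking its five convex corners, starting with the origin. Its ends are then the tips of its two legs (Figure \ref{fig:L}). The double of $L$ is a half-translation surface with cone angle $\pi$ exactly at the marked points, so $X_t=\geod_tL$ is a Teichm\"uller line in $\teich(S_{0,5})$. Let
\[
f_t:\geod_tL\to R(h_t,s_t)
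\]
be the conformal equivalence with a rectangle. The reflection of $L$ in the diagonal $y=x$ corresponds under $f_0$ to an anti-conformal involution of the rectangle which swaps $1$ with $-1$ and $1+ih_0$ with $-1+ih_0$. This must be the reflection in the imaginary axis. In particular, $s_0=0$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.42]
\fill[gray!25] (0,0)--(9,0)--(9,1)--(1,1)--cycle;
\draw (0,0)--(9,0)--(9,1)--(1,1)--(1,9)--(0,9)--cycle;
\draw[dashed] (0,0)--(1,1);
\draw[very thick] (9,0)--(9,1) (0,9)--(1,9);
\foreach \x/\y in {0/0,9/0,9/1,1/9,0/9} \fill (\x,\y) circle (0.15);
\node at (5.5,1.8) {$L^+$};
\node at (2,5.5) {$L^-$};
\draw[->] (9.5,4.5)--(12.5,4.5) node[midway,above] {$f_0$};
\fill[gray!25] (20,4) rectangle (26,5);
\draw (14,4) rectangle (26,5);
\draw[dashed] (20,4)--(20,5);
\draw[very thick] (14,4)--(14,5) (26,4)--(26,5);
\foreach \x/\y in {20/4,26/4,26/5,14/5,14/4} \fill (\x,\y) circle (0.15);
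\node at (14,3.1) {$-1$};
\node at (20,3.1) {$0$};
\node at (26,3.1) {$1$};
\end{tikzpicture}
\caption{The pentagon $L$ and the rectangle $R(h_0,0)$.}\label{fig:L}
\end{figure}

\begin{lem}\label{lem:height}
There is a constant $b>0$ such that $h_t\le h_0\,e^{-bt^2}$ for all small $t$.
\end{lem}

\begin{proof}
The function $u=\re f_0$ equals $\pm1$ on the ends of $L$. It changes sign under the diagonal reflection, so it vanishes on the diagonal. Let $L^+$ and $L^-$ be the halves of $L$ below and above the diagonal, and put
\[
A=\iint_{L^+}u_x^2=\iint_{L^-}u_y^2,\qquad B=\iint_{L^+}u_y^2=\iint_{L^-}u_x^2 .
\]
The sum $A+B$ is the area of $f_0(L^+)$, which is $h_0$. We claim that
\begin{equation}\label{eq:bounds}
\frac1{a+1}\le A\le h_0\le\frac1a .
\end{equation}
For each $y\in(0,1)$, the function $u$ goes from $0$ to $1$ along the horizontal segment of $L^+$ at height $y$. This segment has length at most $a+1$, so the first inequality follows from Cauchy--Schwarz. For the last one, apply \eqref{eq:dirichlet} to the function that equals $0$ on $[0,1]^2$, equals $(x-1)/a$ on the horizontal leg, and equals $(1-y)/a$ on the vertical leg. It has $\Delta=2$ and energy $2/a$. From \eqref{eq:bounds} we get
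\[
A-7B=8A-7h_0\ge\frac8{a+1}-\frac7a>0 .
\]

Now define $v$ on $\geod_tL$ by $v\circ\geod_t=e^{\pm2t}u$ on $L^\pm$. The two formulas agree on the diagonal, and the values of $v$ on the ends differ by $\Delta=2\cosh2t$. Its energy is
\[
e^{4t}\big(e^{-2t}A+e^{2t}B\big)+e^{-4t}\big(e^{-2t}B+e^{2t}A\big)=2A\cosh2t+2B\cosh6t .
\]
Inequality \eqref{eq:dirichlet} therefore yields
\[
h_t\le\frac{A\cosh2t+B\cosh6t}{\cosh^22t}=h_0-2(A-7B)\,t^2+O(t^4),
\]
and we may take $b=(A-7B)/h_0$.
\end{proof}

\begin{lem}\label{lem:position}
As $t\to0$, we have $h_t\to h_0$ and $s_t=O(t)$.
\end{lem}

\begin{proof}
The map $F_t=f_t\circ\geod_t\circ f_0^{-1}$ from $R(h_0,0)$ to $R(h_t,s_t)$ has dilatation $e^{2|t|}$, so $h_t\to h_0$ by Gr\"otzsch's inequality. Extend $F_t$ to a quasiconformal homeomorphism of $\CC$ by repeated reflection in the sides of the two rectangles. Since $\geod_t$ has the real Beltrami coefficient $\tanh t$, the extension has Beltrami coefficient $(\tanh t)\mu$, where $|\mu|=1$ almost everywhere and $\mu$ is independent of $t$. It also fixes $\pm1$. By the Ahlfors--Bers theorem, $s_t=F_t(0)$ is an analytic function of $t$, and it vanishes at $t=0$.
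\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $S_{0,5}$]
Given $r>0$, let $Z=R(e^{-2r}h_0,0)$. Then $d(Z,X_0)=r$ by \eqref{eq:stretch}. We travel from $Z$ to $X_t=R(h_t,s_t)$ through the point $Y_t=R(e^{-r}h_0,s_t)$. Lemma \ref{lem:slide} with $K=e^r$ and Lemma \ref{lem:position} give
\[
d(Z,Y_t)\le\frac r2+o(t^2).
\]
For small $t$ we have $h_t>e^{-r}h_0$, so \eqref{eq:stretch} and Lemma \ref{lem:height} give
\[
d(Y_t,X_t)=\frac12\log\frac{h_t}{e^{-r}h_0}\le\frac r2-\frac b2\,t^2 .
\]
Adding these, we find that $d(Z,X_t)\le r-\frac b2t^2+o(t^2)$. This is less than $r$ for all small $t\neq0$.
\end{proof}

\subsection{Remaining cases}

The following lemma carries the point $Z$ and the geodesic $X_t$ to every other surface, and so finishes the proof of Theorem \ref{thm:main}. It is \cite[Lemma 7.1]{GM}; we include the short argument.

\begin{lem}\label{lem:cover}
If $3\g-3+\p>1$, then there is an isometric embedding of $\teich(S_{0,5})$ into $\teich(S_{\g,\p})$ that sends Teichm\"uller lines to Teichm\"uller lines.
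\end{lem}

\begin{proof}
Let $\phi:\Sigma'\to\Sigma$ be a branched cover of closed oriented surfaces and let $P\subset\Sigma$ be a finite set containing its critical values. Let $P'$ be a subset of $\phi^{-1}(P)$ that includes all the non-critical points of $\phi^{-1}(P)$. Pulling back complex structures defines a map $\teich(\Sigma\setminus P)\to\teich(\Sigma'\setminus P')$. Half-translation structures pull back as well: cone angles are multiplied by local degrees, so an angle $\pi$ can occur upstairs only in $P'$. As pullback commutes with $\geod_t$, it sends Teichm\"uller lines to Teichm\"uller lines with the same parameter. It is therefore isometric. It remains to choose the covers.

If $\g=0$ and $\p\ge6$, write $\p=3k+j$ with $k\ge2$ and $j\in\{0,1,2\}$. Take $\phi(z)=z^k$ and let $P$ consist of $0$, $\infty$ and three other points. Let $P'$ consist of the $3k$ preimages of these three points, together with $j$ of the two critical points. This embeds $\teich(S_{0,5})$ into $\teich(S_{0,\p})$.

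If $\g\ge1$, write $\p=2k+j$ with $j\in\{0,1\}$. Take for $\phi$ a double cover of the sphere with $2\g+2$ critical values, and let $P$ consist of these and $k$ other points. Let $P'$ consist of the $2k$ preimages of the latter, together with $j$ critical points. This embeds $\teich(S_{0,n})$ into $\teich(S_{\g,\p})$, where $n=2\g+2+k$. We have $n\ge5$, because $\p\geq2$ when $\g=1$. Composing with the genus zero case completes the proof.
\end{proof}

\begin{remark}
The center can even be kept fixed as the radius shrinks. Stretching the legs of $L$ and applying Gr\"otzsch's inequality shows that $h_0$ depends continuously on $a$. By \eqref{eq:bounds}, it takes every value in $(0,1/9]$ as $a$ ranges over $[8,\infty)$. So if $Z=R(h,0)$ with $h<1/9$, the proof in Section \ref{sec:five} shows that the open ball $B(Z,r)$ is non-convex whenever $e^{2r}h\le1/9$, as are the closed balls about $Z$ of slightly smaller radius. The same then holds at the image of $Z$ in $\teich(S)$. This corrects the side remark following Theorem 1.1 in the arXiv version of \cite{FBR}, according to which small enough balls about any point are convex. That remark plays no role in the proofs there. It appeals to Whitehead's convexity theorem, which requires a smooth and strongly convex Finsler norm, and the Teichm\"uller norm is not of this kind.
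\end{remark}

\end{document}
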